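\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IB}{\mathbb{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\hskn}{K3^{[n]}}
\newcommand{\lat}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Deformation classes of non-symplectic automorphisms]{Deformation classes of non-symplectic automorphisms of odd prime order on manifolds of $\hskn$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

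\begin{abstract}
A non-symplectic automorphism of odd prime order on a manifold of $\hskn$-type has three numerical invariants $(p,m,a)$. For all $n$ and $p$ we find exactly which triples determine the automorphism up to deformation, without allowing birational conjugation. If the invariant lattice has rank greater than one there are six cases: four for $n=2$, one for $n=4$ and one for $n=7$. The main tool is a family of deformation invariants obtained by reducing singular theta lifts modulo $p$.
\end{abstract}

\maketitle

\section{Introduction}

A $K3$ surface with a non-symplectic group of automorphisms of odd prime order is determined, up to deformation, by the order of the group and by the rank and discriminant of the invariant lattice \cite{AST}. This paper decides when the analogous statement holds for deformations of Hilbert schemes of points on $K3$ surfaces.

By a \emph{pair} $(X,G)$ we mean a manifold $X$ of $\hskn$-type, $n\geq2$, with a group $G$ of odd prime order $p$ acting non-symplectically. Let $T\subset H^2(X,\IZ)$ be the invariant lattice and $S=T^\perp$. Define $m$ and $a$ by
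\[\rk(S)=(p-1)m,\qquad [H^2(X,\IZ):T\oplus S]=p^a.\]
The triple $(p,m,a)$ is \emph{admissible} for $n$ if it comes from a pair. After the work of Boissi\`ere, Camere and Sarti for $n=2$ \cite{BCS1}, Camere and Cattaneo \cite[Theorem 1.1]{CC} proved that, if $p^2\nmid 2(n-1)$, the triple determines $S$, and under two further hypotheses also $T$ and its embedding. Brandhorst and Cattaneo \cite{BC} then classified pairs for all $n$, up to deformation \emph{and birational conjugation}.

Birational conjugation can identify different connected components of the moduli space of pairs. Joumaah \cite{Jo} showed that the deformation classes of non-symplectic involutions correspond to orbits of chambers in the positive cone of $T$, and the same chambers are used for odd $p$ in \cite{BCS2} and \cite{BC}. For the largest families of involutions with $n\leq5$ the orbits are counted in \cite{CCC}. In general the chambers are polyhedra of dimension up to $20$, possibly with infinitely many faces, and the difficulty is to decide whether two of them are equivalent.

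Let $\cN=\cN(n;p,m,a)$ be the number of deformation classes of pairs of dimension $2n$ with invariants $(p,m,a)$. Our main result has no hypothesis on $n$, on $p$ or on the lattices.

\begin{theorem}\label{main}
Let $(p,m,a)$ be admissible for $n\geq2$. Then $\cN=1$ if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $p=3$, $m=11$ and $n-1$ has at most one prime divisor other than $3$;
\item[(ii)] $n=2$ and $(p,m,a)$ is one of $(3,10,2)$, $(5,5,3)$, $(7,3,3)$, $(11,2,2)$;
\item[(iii)] $n\in\{4,7\}$ and $(p,m,a)=(3,10,3)$.
\end{enumerate}
\end{theorem}

In case (i) the lattice $T$ has rank one and there are no walls; this part of the statement follows at once from \cite{BC}. The new content is the case $\rk(T)>1$. In particular, for $n\geq3$ every triple realized by a natural automorphism of a Hilbert scheme is also realized by a pair which cannot be deformed to a natural one. Indeed, the natural pairs with a given triple form one deformation class, and they have $\rk(T)>1$ and $a\equiv m\pmod2$.

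The proof also gives a lower bound valid in every dimension.

\begin{theorem}\label{bound}
Let $(p,m,a)$ be admissible for $n$, with $\rk(T)\geq5$. If $a\not\equiv m\pmod 2$, then $\cN\geq\frac{n-1}{p}-1$. If $a\equiv m\pmod2$, then $\cN\geq n-2$, except possibly for $(3,9,5)$, $(3,8,6)$ and $(3,7,7)$, where $\cN\geq\frac23(n-2)$.
\end{theorem}

Section \ref{sec:prelim} collects known results, and Section \ref{sec:chambers} expresses $\cN$ as a number of orbits of chambers. In Section \ref{sec:invariants} we construct invariants of chambers. Borcherds' theta lifts \cite{Bo} give equivariant locally constant functions on the positive cone, but these jump along too many hyperplanes. We choose the input so that all unwanted jumps are divisible by $p$. Section \ref{sec:many} uses these functions, and some hyperbolic plane geometry, to prove that $\cN\geq2$ outside the list. Section \ref{sec:one} treats the cases in the list, of which $(7,3,3)$ is the most delicate.

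Two ideas are adapted from other settings. The control of denominators in Section \ref{sec:invariants} is modelled on Serre's use of the trace from $\Gamma_0(p)$ \cite{Se}. Testing transitivity on chambers by the lengths of Weyl vectors is analogous to Winter's study of vertex-transitive zonotopes \cite{Wi}.

\section{Preliminary notions}\label{sec:prelim}

\subsection{Lattices}
We write $U$ for the hyperbolic plane, $A_2,E_6,E_8$ for the negative definite root lattices, and
\[H_5=\begin{pmatrix}2&1\\1&-2\end{pmatrix},\qquad K_7=\begin{pmatrix}-2&1\\1&-4\end{pmatrix}.\]
For a lattice $L$ we put $A_L=L^\vee/L$ and $L_\ell=L\otimes\IZ_\ell$. A \emph{root} is a vector of square $-2$. The \emph{divisibility} of $x\in L$ is the positive generator of $(x,L)$, and $r_x$ is the reflection in $x$. We use the following facts \cite[Chapter 15]{CS}.
\begin{enumerate}
\item[(L1)] An even indefinite $p$-elementary lattice of rank at least $3$ is determined by its signature and its length.
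\item[(L2)] An indefinite lattice $L$ of rank $r\geq3$ is unique in its genus, unless $4^{[r/2]}\det L$ is divisible by $\kappa^{r(r-1)/2}$ for a non-square positive integer $\kappa\equiv0,1\pmod4$.
\item[(L3)] A unimodular $\IZ_p$-lattice is determined by its rank and determinant. It represents every unit if its rank is at least $2$. If its rank is at least $3$ it splits off $U$, so it represents every element of $\IZ_p$ primitively.
\end{enumerate}

\begin{lemma}\label{embed}
Let $M$ be an even $p$-elementary lattice of signature $(2,d)$, $d\geq2$. Let $W$ be an even lattice of rank $r\leq\frac d2+1$ and positive index at most $2$, containing a vector of square $\pm2$. Then every primitive embedding $W_p\subset M_p$ is isomorphic to the completion of a primitive embedding $W\subset M$.
\end{lemma}

\begin{proof}
Take a basis $w_1,\dots,w_r$ with $w_r^2=\pm2$. Let $e_i,e_i',z$ be the standard basis of $U^{\oplus r-1}\oplus\lat{\pm2}$. Then
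\begin{equation}\label{standard}
w_i\mapsto e_i+\tfrac12w_i^2e_i'+\sum_{j<i}(w_i,w_j)e_j'\quad(i<r),\qquad w_r\mapsto z+\sum_{j<r}(w_r,w_j)e_j'
\end{equation}
is a primitive embedding. For $\ell\neq p$, the lattice $M_\ell$ is the sum of $U^{\oplus d/2}$ and an even unimodular binary lattice, which represents $\pm2$. So $W$ embeds primitively everywhere locally, and $W_\IQ\subset M_\IQ$ by Hasse--Minkowski. By Witt's theorem we can change $M$ at finitely many primes, within its genus, so that it contains $W$ primitively and as prescribed at $p$. We conclude by (L1).
\end{proof}

\subsection{The global Torelli theorem and K\"ahler cones}
Put $t=n-1$ and $\Lambda=U^{\oplus4}\oplus E_8^{\oplus2}$. A manifold $X$ of $\hskn$-type has a canonical $O(\Lambda)$-orbit of primitive embeddings $\iota\colon H^2(X,\IZ)\to\Lambda$, compatible with deformations \cite[Corollary 9.5]{Ma}. We call them \emph{markings}. The image of $\iota$ is $v^\perp$ for a primitive vector $v$ of square $2t$, unique up to sign. Set
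\[\Delta(v)=\{w\in\Lambda\setminus\{0\}: w^2\geq-2,\ |(w,v)|\leq t\}.\]
The next statement combines the Torelli theorem, the surjectivity of the period map and the description of parallel transport \cite{Ma} with the description of K\"ahler cones \cite{BM,BHT,Mo,AV}.

\begin{theorem}\label{torelli}
Let $x\subset v^\perp\otimes\IC$ be a line with $(x,x)=0$ and $(x,\bar x)>0$. Taking the K\"ahler cone gives a bijection from the isomorphism classes of marked manifolds with $\iota(H^2(X,\IZ))=v^\perp$ and $\iota(H^{2,0}(X))=x$ to the connected components of
\[\{\omega\in\Lambda_\IR\cap v^\perp\cap x^\perp:\ \omega^2>0,\ (\omega,w)\neq0\text{ for all }w\in\Delta(v)\cap x^\perp\}.\]
A marked manifold has no non-trivial automorphisms.
\end{theorem}

\subsection{Singular theta lifts}
Let $T$ be an even lattice of signature $(1,d)$, $d\geq2$, and let $\cP=\{\omega\in T_\IR:\omega^2>0\}$; this set has two components. For $D\in T_\IR$ we write $D^{(0)}=1$ and $D^{(1)}=D$.

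\begin{theorem}[{\cite[\S6 and Theorem 10.3]{Bo}}]\label{borcherds}
Let $\nu\in\{0,1\}$ and let $F$ be a weakly holomorphic modular form of weight $\frac{3-d}2-\nu$ for the Weil representation of $T$. For $D\in T^\vee$ let $c(D)$ be the coefficient of $q^{D^2/2}$ in the component $D+T$ of $F$. Remove from $\cP$ the hyperplanes $D^\perp$ with $D^2<0$ and $c(D)\neq0$. On the complement there is a locally constant function $\Phi$, with values in $\IC$ if $\nu=0$ and in $T_\IC$ if $\nu=1$, with the following properties. It is odd, it is equivariant for the isometries of $T$ which fix $F$ (acting trivially on $\IC$), and for $\omega,\omega'$ in the same component of $\cP$
\[\Phi(\omega')-\Phi(\omega)=\sum_{(D,\omega)>0>(D,\omega')}c(D)D^{(\nu)}.\]
\end{theorem}

Up to a constant factor, $\Phi(\omega)$ for $\nu=0$ and $(\Phi(\omega),\omega)$ for $\nu=1$ are the theta lifts of $F$ for a polynomial of degree $(1-\nu,0)$, evaluated where $\omega^2=1$. For $\nu=1$ the values of $\Phi$ are called Weyl vectors.

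\section{Deformation classes and chambers}\label{sec:chambers}

\subsection{The invariant Mukai lattice}
Let $(X,G)$ be a pair and let $\sigma\in G$ act on $H^{2,0}(X)$ by $\xi=e^{2\pi i/p}$. The isometry $\sigma^*$ is trivial on the discriminant group \cite[Lemma 3.3]{CC}. Through a marking it therefore extends to $f\in O(\Lambda)$ with $f(v)=v$. The lattice $M=\Lambda^f$ is $p$-elementary, say of length $k$, and has signature $(2,d)$ with $d=22-(p-1)m$. We have $S=M^\perp$ and $T=v^\perp\cap M$, so $\rk(T)=d+1$.

\begin{prop}[{\cite[Theorems 1.1 and 1.2]{BC}}]\label{bc}
Consider the isometries $f\in O(\Lambda)$ of order $p$ whose invariant lattice has signature $(2,d)$ and length $k$, and whose $\xi$-eigenspace contains a vector $x$ with $(x,\bar x)>0$. They exist if and only if $k\leq\min\{m,d+2\}$, $k\equiv m\pmod2$, and $d\equiv2\pmod8$ whenever $k\in\{0,d+2\}$. Those with a given invariant lattice form one conjugacy class if $p\leq19$, and three if $p=23$.
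\end{prop}

Let $g\in\{1,p\}$ be the divisibility of $v$ in $M$. Projection to $M^\vee$ identifies $H^2(X,\IZ)/(T\oplus S)$ with $(M^\vee\cap v^\perp)/T$, whence $p^k=gp^a$. So $(k,g)=(a,1)$ if $a\equiv m\pmod2$, and $(k,g)=(a+1,p)$ otherwise. For $d\geq2$ the triple thus determines $M$ and $g$, by (L1). We put
\[s=t/g\in\IZ,\qquad \cV=\{v\in M\text{ primitive, of square }2t\text{ and divisibility }g\}.\]

Write $M_p=M^0\oplus M^1(p)$ with $M^0,M^1$ unimodular, and let $u=\rk(M^0)=d+2-k$. By Proposition \ref{bc} and (L1), the lattices with $d=2$ are
\begin{equation}\label{listtwo}
U^{\oplus2},\ \ U\oplus U(p)\ \ (p=3,11),\qquad U(3)^{\oplus2},\qquad U\oplus H_5,\qquad U(5)\oplus H_5,
\end{equation}
and those with $d\geq4$ and $u\leq3$ are
\begin{equation}\label{listfour}
U\oplus U(3)\oplus A_2,\qquad U\oplus U(7)\oplus K_7,\qquad U(3)^{\oplus2}\oplus A_2^{\oplus u}\ \ (u=1,2,3).
\end{equation}

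For the next lemma compare \cite[\S2.6]{BC}.

\begin{lemma}\label{onto}
The centralizer $Z$ of $f$ in $O(\Lambda)$ surjects onto $O(M)$.
\end{lemma}

\begin{proof}
By gluing, it suffices to lift each reflection of the $\IF_p$-space $A_S$ to an isometry of $S$ commuting with $f$. For $k\leq1$ we use $-1$, so let $m\geq k\geq2$. Then $S$ is an indefinite hermitian $\IZ[\xi]$-lattice for $h(x,y)=\sum_i(x,f^iy)\xi^i$.

Put $\pi=1-\xi$. Since $\pi S^\vee\subset S$ and $h(S^\vee,S)\subset(\pi)$, the form $h$ is integral on $S^\vee$. Taking traces gives $h(x,y)\equiv-p(x,y)\pmod\pi$ there. So if $x\in S^\vee$ is anisotropic in $A_S$, the map $R\colon y\mapsto y-2h(y,x)x/h(x,x)$ preserves $S_p$ and induces the reflection in $x$ on $A_S$. For $\ell\neq p$ the hermitian lattice $S_\ell$ is unimodular over an unramified extension. It has an orthogonal basis, hence an automorphism of determinant $-1=\det R$. Strong approximation for the special unitary group \cite{Sh} now gives an automorphism of $(S,h)$ which is $p$-adically close to $R$.
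\end{proof}

\subsection{Chambers}
\begin{defi}
Let $v\in\cV$ and $T=v^\perp\cap M$. We write $\bar w$ for the projection of $w\in M_\IQ$ to $T_\IQ$, and $\bar M$ for the projection of $M$. A \emph{wall class} is an element $w\in\Delta(v)\cap M$; if $\bar w^2<0$, then $w^\perp\subset\cP$ is a \emph{wall}. The \emph{chambers} are the components of the complement of the walls in $\cP$. The group $\Gamma_v\subset O(T)$ is generated by $-1$ and the stabilizer $O(M)_v$. A \emph{mirror} is a hyperplane whose reflection lies in $\Gamma_v$.
\end{defi}

The following is the analogue of the main theorem of \cite{Jo}; see also \cite{BCS2} and \cite[\S3]{BC}.

\begin{prop}\label{orbits}
The deformation classes of pairs with given $n$, $(p,m,a)$ and conjugacy class of $f$ are in bijection with $\bigsqcup_{v\in\cV/O(M)}\{\text{chambers of }v\}/\Gamma_v$.
\end{prop}

\begin{proof}
The markings of a pair which give rise to $f$ differ by elements of $Z$. The invariant K\"ahler classes form a non-empty convex subset of $\cP$ meeting no wall, so they lie in one chamber $C$. In a family of pairs an invariant K\"ahler class stays of type $(1,1)$, hence stays K\"ahler on nearby fibres. Thus the $Z$-orbit of $(\pm v,C)$ is a deformation invariant.

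Conversely, fix $v$, $C$ and $\omega\in C$. Let $\IB$ be the ball of positive lines in the $\xi$-eigenspace of $f$. Remove from it the hyperplanes $w^\perp$ with $w\in\Delta(v)\cap\omega^\perp$. They form a locally finite family, and none contains $\IB$ because such a $w$ is not in $M$. So the complement $\IB_\omega$ is open, dense and connected.

For $x\in\IB_\omega$, Theorem \ref{torelli} gives a marked manifold $X(x,\omega)$ with period $x$ and K\"ahler class $\omega$, and an automorphism inducing $f$. Every pair with invariant $(\pm v,C)$ arises in this way. Locally in $x$ these pairs are the fibres over the fixed part of a Kuranishi space, so their deformation class does not depend on $x$. For very general $x$ we have $x^\perp\cap\Lambda=M$, and then $X(x,\omega)$ does not depend on $\omega\in C$. Hence the invariant is complete. We conclude by Lemma \ref{onto}.
\end{proof}

\section{Invariants of chambers modulo $p$}\label{sec:invariants}

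In this section $d\geq2$ and $v\in\cV$. Jacobi forms are expanded in $q=e^{2\pi i\tau}$ and $y=e^{2\pi iz}$, and $\mathsf S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. We use the weak Jacobi forms with integer coefficients \cite[\S9]{EZ}
\begin{align*}
\phi_{0,1}&=(y+10+y^{-1})+(10y^{2}-64y+108-64y^{-1}+10y^{-2})q+\cdots,\\
\phi_{-2,1}&=(y-2+y^{-1})+(-2y^{2}+8y-12+8y^{-1}-2y^{-2})q+\cdots,\\
\phi_{-1,2}&=(y-y^{-1})+\cdots,
\end{align*}
whose subscripts are the weight and the index.

\begin{lemma}\label{lift}
Let $\psi=\sum c_\psi(i,l)q^iy^l$ be a weakly holomorphic Jacobi form of weight $2-\frac d2-\nu$ and index $t$ on $\Gamma_0(p)$, with character $\bigl(\frac\cdot p\bigr)^k$. Write $\psi|\mathsf S=\sum c'_\psi(i,l)q^iy^l$. For a suitable fourth root of unity $\epsilon$ and for $w\in M^\vee/\IZ v$, put
\[c(w)=\mathbf 1_M(w)\,c_\psi\bigl(\tfrac12w^2,(w,v)\bigr)+\epsilon p^{1-k/2}c'_\psi\bigl(\tfrac12w^2,(w,v)\bigr).\]
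Then there is an odd $O(M)_v$-equivariant function $\Phi$ as in Theorem \ref{borcherds} with
\begin{equation}\label{jump}
\Phi(\omega')-\Phi(\omega)=\sum_{\substack{w\in M^\vee/\IZ v\\(w,\omega)>0>(w,\omega')}}c(w)\,\bar w^{(\nu)}.
\end{equation}
\end{lemma}

\begin{proof}
In the Weil representation $\rho_M$, the group $\Gamma_0(p)$ acts on the basis vector $\mathfrak e_0$ by the given character. So $\sum_\gamma(\psi|\gamma)\,\rho_M(\gamma)^{-1}\mathfrak e_0$, summed over $\Gamma_0(p)\backslash\mathrm{SL}_2(\IZ)$, is a Jacobi form for $\rho_M$ (this is the usual lift, see \cite{Sch}). Use the representatives $1$ and $\mathsf S\left(\begin{smallmatrix}1&j\\0&1\end{smallmatrix}\right)$, $0\leq j<p$, and the formula $\rho_M(\mathsf S)^{-1}\mathfrak e_0=\epsilon p^{-k/2}\sum_\mu\mathfrak e_\mu$. They show that the coefficient of $q^{w^2/2}y^{(w,v)}\mathfrak e_{w+M}$ is $c(w)$.

The theta decomposition of this Jacobi form is a modular form of weight $\frac{3-d}2-\nu$ for $A_M\oplus A_{\lat{-2t}}$. Map $M^\vee$ to this group by $w\mapsto(w+M,(w,v)\bmod 2t)$. The image of $v/g$ generates an isotropic subgroup $I$, the image of $M^\vee$ is $I^\perp$, and $w\mapsto\bar w$ identifies $I^\perp/I$ with $A_T$. Summing components over the cosets of $I$ gives a modular form for $T$ which is fixed by $O(M)_v$. Apply Theorem \ref{borcherds} to it.
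\end{proof}

Since $[\bar M:T]=2s$, we have $\bar M_p=T_p$ and $M_p=\IZ_pv\oplus T_p$ when $p\nmid s$. In that case $V=T_p/pT_p^\vee$ is a quadratic space over $\IF_p$. We will use the following condition.
\begin{enumerate}
\item[$(*)$] $p\nmid s$, and there are $h,h'\in T$ of positive square, linearly independent in $T/pT$, with $r_h,r_{h'}\in O(M)$.
\end{enumerate}

\begin{prop}\label{modp}
Let $P=\sum_{|l|\leq t}c_ly^l$ have integer coefficients. Assume one of the following:
\begin{enumerate}
\item[(i)] $\nu=0$, $c_{-l}=-c_l$ and $c_t=0$;
\item[(ii)] $\nu=1$, $c_{-l}=c_l$, $P(1)=0$, and $(*)$ holds.
\end{enumerate}
Then there is an odd $O(M)_v$-equivariant function $\Phi_P$ on the set of chambers, with values in $\IF_p$ in case (i) and in $V$ in case (ii), which satisfies \eqref{jump} for coefficients $c(w)\in\IF_p$ with these properties:
\begin{itemize}
\item $c(w)=0$ unless $w$ is a wall class modulo $\IZ v$;
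\item $c(w)=c_{(w,v)}$ if $w$ is a wall class and a root;
\item in case (i), $c(w)=0$ if $t\mid(w,v)$.
\end{itemize}
\end{prop}

\begin{proof}
If $p\geq5$ or $3\mid m$, put $(R,b)=(E_8(-1),m)$. If $p=3$, put $(R,b)=(A_2(-1)^{\oplus2},m+2)$ for $m\equiv1$ and $(R,b)=(E_6(-1),m+1)$ for $m\equiv2\pmod3$. For every $j\geq0$ the lattice $R$ has a vector $x_j$ of square $2j$. Define
\[\Theta_j=\left(\frac{\eta(\tau)^p}{\eta(p\tau)}\right)^{b}\ \sum_{x\in R}q^{x^2/2}y^{(x,x_j)}=1+O(q).\]
This is a Jacobi form on $\Gamma_0(p)$ of index $j$, weight $\frac{(p-1)m}2+4=15-\frac d2$ and character $\bigl(\frac\cdot p\bigr)^m=\bigl(\frac\cdot p\bigr)^k$; note that $3\mid b$ if $p=3$. By the transformation laws of $\eta$ and of theta series, $\Theta_j|\mathsf S$ is a fourth root of unity times $p^{b/2}|A_R|^{-1/2}=p^{m/2}$ times a series with integer coefficients.

In cases (i) and (ii) respectively, consider the forms
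\[\eta^{-24}\phi_{-1,2}\,\phi_{0,1}^{\,l-1}\,\Theta_{t-l-1}\ \ (1\leq l<t),\qquad \eta^{-24}\phi_{-2,1}\,\phi_{0,1}^{\,l-1}\,\Theta_{t-l}\ \ (1\leq l\leq t).\]
They have the weight and index required in Lemma \ref{lift}, and their $q^{-1}$-coefficients are monic of degree $l$ in $y$. So some integral combination $\psi$ equals $Pq^{-1}+O(1)$. Let $\Phi$ be the real part of the function attached to $\psi$.

The real part of the second summand of $c(w)$ is an integer multiple of $p^{1+(m-k)/2}$, hence of $p$, because $k\leq m$ and $k\equiv m\pmod 2$. Modulo $p$ only the first summand remains. It has the first two listed properties, as one sees on representatives with $|(w,v)|\leq t$. It has the third because $\psi$ is odd in $z$ in case (i) and $c(w)=c(w-v)$. It remains to reduce $\Phi$ modulo $p$.

In case (i), $\Phi$ is constant modulo $\IZ$ on each component of $\cP$. If some element of $O(M)_v$ exchanges the components, invariance and oddness force $2\Phi$ to be integral. Otherwise we make $\Phi$ integral by adding opposite constants on the two components.

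In case (ii), put $T'=T\otimes\IZ_{(p)}$. All jumps of $\Phi$ lie in $T'$, since $pT^\vee\subset\bar M\subset T'$. The isometry $-r_h$ preserves each component of $\cP$ and commutes with $\Phi$. Hence $\Phi+r_h\Phi\in T'$, and so $\Phi\in T'+\IR h$. Likewise $\Phi\in T'+\IR h'$. As $h,h'$ are part of a basis of $T'$, we get $\Phi\in T'$.

In both cases the reduction of $\Phi$ jumps only along walls, so it is a function of the chamber.
\end{proof}

\begin{rem}\label{simple}
Let $w\in M$ be a root with $(w,v)=l\in[0,t]$ such that $\IZ v+\IZ w$ is primitive. We call $w^\perp$ a wall \emph{of type $l$}. For $i\geq2$, a representative of $iw$ modulo $\IZ v$ whose product with $v$ lies in $[-t,t]$ has square at most $-2i^2$, so it is not a wall class. The jump of $\Phi_P$ across a wall of type $l$ is therefore $\pm c_l\bar w^{(\nu)}$.
\end{rem}

\section{Triples with several deformation classes}\label{sec:many}

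Throughout this section the triple is admissible and $d\geq2$. When proving that $\cN\geq2$ we may assume that $\cV$ is a single $O(M)$-orbit, by Proposition \ref{orbits}. We may then pass freely from one $v\in\cV$ to another.

\subsection{A lower bound}
\begin{prop}\label{types}
The number $\cN$ is at least the number of integers $l$ with $0<l<t$ which satisfy the condition given below:
\begin{enumerate}
\item[(a)] $p\mid l$, if $g=p$ and $M\not\cong U(3)^{\oplus2}$;
\item[(b)] no condition, if $g=1$ and $M^0$ contains $U\oplus\lat{-2}$;
\item[(c)] $3\nmid l$, if $g=1$ and $M\cong U(3)^{\oplus2}\oplus A_2^{\oplus u}$ with $u\in\{1,2,3\}$;
\item[(d)] $5\mid l^2+4t$, if $g=1$ and $M\cong U(5)\oplus H_5$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose one $v$ in each orbit. The odd invariant $\IF_p$-valued functions on all their chambers form a space of dimension at most $\cN$. By Remark \ref{simple}, the functions $\Phi_P$ with $P=y^l-y^{-l}$ are linearly independent when $l$ runs over the types in $(0,t)$ which occur. By Lemma \ref{embed}, type $l$ occurs as soon as $M_p$ contains a vector $v$ of square $2t$ and divisibility $g$, and a root $w$ with $(w,v)=l$, which span a primitive sublattice.

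(a) By admissibility and Hensel's lemma we can take $v$ primitive in $M^1(p)$. Choose $w_1\in M^1(p)$ with $(w_1,v)=l$. The lattice $M^0$ represents $-2$, by (L3) if $u\geq2$ and by \eqref{listtwo}, \eqref{listfour} if $u=1$. So it contains $w_0$ of square $-2-w_1^2$, and we take $w=w_0+w_1$.

(b) Use \eqref{standard}.

(c), (d) Take a root $w\in M^0$ and $v=-\frac l2w+x$, with $x\in w^\perp$ primitive of square $2t+\frac{l^2}2$. Here $p\nmid l$, so $v$ has divisibility $1$. If $p$ divides $2t+\frac{l^2}2$, then $x$ exists because $k\geq3$. This settles (d), and also (c) for $t\equiv2\pmod3$. In (c) the unimodular part of $w^\perp$ is $\lat{-2}^{\oplus u-1}$, which represents all units if $u=3$. Admissibility forces $t\equiv2$ if $u=1$, and $t\not\equiv0$ if $u=2$. In the remaining case $u=2$, $t\equiv1$, we have $2t+\frac{l^2}2\equiv-2\pmod 3$.
\end{proof}

For $d\geq4$, the list \eqref{listfour} and (L3) show that one of (a), (b), (c) applies. This proves Theorem \ref{bound}, and it gives $\cN\geq2$ whenever $d\geq4$ and $s\geq3$.

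\subsection{The case $\rk(T)\geq5$}
\begin{prop}\label{high}
If $d\geq4$ and $(n;p,m,a)\neq(2;7,3,3)$, then $\cN\geq2$.
\end{prop}

\begin{proof}
We may assume $s\in\{1,2\}$. Write $T_p=T^0\oplus T^1(p)$ with $T^0,T^1$ unimodular; the rank of $T^0$ is $u-1$ if $g=1$ and $u$ if $g=p$. By (L3), a lattice $\lat\alpha\oplus\lat\beta$ embeds primitively in $T_p$ in the following two situations.
\begin{enumerate}
\item[(E1)] $\alpha,\beta$ are units and $\rk(T^0)\geq3$.
\item[(E2)] $\alpha$ is a unit represented by $T^0$, and $\beta$ has valuation one.
\end{enumerate}
For (E2), note that the complement of $\lat\alpha$ has rank at least $4$. So its unimodular part has rank at least $3$, or its $p$-modular part has rank at least $2$.

From \eqref{listfour} we read off the following. If $p\geq5$, then $\rk(T^0)\geq3$, except for the triple $(7,3,3)$, where $T^0=\lat{-2t}\oplus\lat{-2}$. If $p=3$ and $t=1$, then $T^0$ represents $2$: the case $u=1$ is not admissible, and $M^0\cong\lat2^{\oplus2}$ if $u=2$. If $p=g=3$, then $T^0$ represents $-2$, and also $2$ unless $u=1$.

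\emph{Step 1: two crossing walls.} Let $W$ have basis $v,w_1,w_2$ with
\[v^2=2t,\qquad w_i^2=-2,\qquad (w_i,v)=g,\qquad (w_1,w_2)=\begin{cases}\frac{g+1}2&\text{if }s=1,\\1&\text{if }s=2.\end{cases}\]
Put $D_i=\bar w_i$. The vectors $D_1\pm D_2$ are orthogonal, and $W_p=\IZ_pv\oplus K$ with
\[K=\lat{-g-3}\oplus\lat{-g-5}\ \ (s=1),\qquad K=\lat{-g-2}\oplus\lat{-6}\ \ (s=2).\]
By (E1) and (E2), $K$ embeds primitively in $T_p$, except possibly in two cases with $t=2$. For $(7,3,3)$ we have $K\cong T^0$, because the determinants $18$ and $8$ differ by a square. For $p=3$ we have $K=\lat{-3}\oplus\lat{-6}$, which splits off $T^1(3)$ if $k\geq3$. If $k\leq2$, then $u\geq6$ or $M=U^{\oplus2}\oplus A_2$, and we embed $W_p$ by \eqref{standard}.

By Lemma \ref{embed} we may thus assume that $W\subset M$ is primitive, with $v\in\cV$. The walls through a general point of $\cP\cap D_1^\perp\cap D_2^\perp$ come from classes $w\in W$. For these
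\begin{equation}\label{classes}
\bar w=\tfrac i2(D_1+D_2)+\tfrac j2(D_1-D_2),\qquad i\equiv j\!\!\pmod2,\qquad (w,v)\equiv ig\!\!\pmod{2t}.
\end{equation}
If $i$ is odd, a wall class has $|(w,v)|=g$, so $\bar w^2\geq D_1^2$. This forces $\bar w\in\{\pm D_1,\pm D_2\}$.

\emph{Step 2: $s=2$.} Take $P=y^g-y^{-g}$. The classes \eqref{classes} with $i$ even have $c(w)=0$. So, near the chosen point, $\Phi_P$ jumps by $\pm1$ across $D_1^\perp$ and $D_2^\perp$ and nowhere else. It therefore takes three distinct values. An odd invariant function takes at most two values on a $\Gamma_v$-orbit, so $\cN\geq2$.

\emph{Step 3: $s=1$.} We first check $(*)$. If $T^0$ represents $2$, apply (E2) and Lemma \ref{embed} to $\IZ v\oplus\left(\begin{smallmatrix}2&p+2\\p+2&2\end{smallmatrix}\right)$, and let $h,h'$ be the basis of the second summand. Otherwise $M=U(3)^{\oplus2}\oplus A_2$ and $g=3$. Take $v$ in the first copy of $U(3)$, and let $\delta$ generate its complement there. If $F_1,F_2$ is the standard basis of the second copy, then $h=F_1+F_2$ and $h'=F_1+2F_2+\delta$ have square $6$ and divisibility $3$, as required.

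Now take $P=y^t-2+y^{-t}$. No class \eqref{classes} with $i$ even is a wall class, since it would lie in $T$ and have square at most $-4$. So exactly four chambers surround the chosen point, and $\Phi_P$ takes on them values of the form $\rho$, $\rho+D_1$, $\rho+D_2$, $\rho+D_1+D_2$. We have
\[(\rho+D_1+D_2)^2-(\rho+D_1)^2-(\rho+D_2)^2+\rho^2=2(D_1,D_2)=1.\]
Thus the $\Gamma_v$-invariant function $\Phi_P^2$ is not constant.
\end{proof}

\subsection{The case $\rk(T)=3$}
\begin{prop}\label{low}
If $d=2$ and $(n;p,m,a)$ is not listed in Theorem \ref{main}, then $\cN\geq2$.
\end{prop}

\begin{proof}
We work in the hyperbolic plane $\cP/\IR^*$. If $T$ is isotropic, then $\Gamma_v$ is not cocompact. In that case it suffices to find a compact polygon bounded by walls.

Suppose first that $M=U(g)\oplus N$. Take $v=e'+se$, where $e,e'$ is the standard basis of $U(g)$. Then $T=N\oplus\IZ\delta$ with $\delta=se-e'=2s\bar e$. Off the wall $e^\perp$ we normalize $(\omega,e)=1$ and use as coordinate the component $H\in N_\IR$ of $\omega$; it ranges over $H^2>2s/g$. For $B\in N\setminus\{0\}$, the wall classes $B-je$ and $B+e'-je$ give the lines
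\begin{align*}
(H,B)&=j&&\text{if }B^2\geq-2\text{ and }|j|\leq s,\\
(H,B)&=t+j&&\text{if }g=1,\ B^2\geq2j-2\text{ and }0\leq j\leq2t.
\end{align*}
If $N$ is $U$ or $U(p)$, we let $F_1,F_2$ be its standard basis and put $x_i=(H,F_i)$.

\emph{Case (1): $N=U$.} The domain is $x_1x_2>s/g$. Put $J=t+1$ if $g=1$ and $J=s$ if $g=p$. The quadrilateral $x_1\geq J$, $J/2\leq x_2\leq J$, $x_1-x_2\leq s$ is bounded by walls. It is compact because $J^2/2>s/g$.

\emph{Case (2): $N=U(3)$, $g=3$, $s\geq3$.} The domain is $x_1x_2>s$, and it contains the compact square $[s-1,s]^2$.

\emph{Case (3): $N=U(p)$, $g=1$, $2t\geq p+1$.} The domain is $x_1x_2>pt$. The triangle $t\leq x_1\leq t+1$, $x_1+x_2\geq t+p+1$ is bounded by walls and has only one ideal point. On the other hand, no wall crosses $e^\perp$. Indeed, a class $w=B+ie'+je$ defining such a wall has $B^2\leq-2p$. Then $w^2\geq-2$ forces $ij>0$, so that $|(w,v)|>t$. Hence a chamber adjacent to $e^\perp$ has two ideal points.

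\emph{Case (4): $N=U(11)$, $g=1$, $2\leq t\leq5$.} Condition $(*)$ holds with $h=F_1+F_2$ and the vector $h'$ below, both of square $22$ and divisibility $11$.
\[\begin{array}{c|c|c}
t&h'&l\\\hline
2&19F_1+29F_2+55\delta&1,\ 2\\
3&2F_1+17F_2+11\delta&0,\ 2\\
4&3F_1+15F_2+11\delta&0,\ 3\\
5&2F_1+28F_2+11\delta&0,\ 4
\end{array}\]
For the two listed values of $l$, the number $l^2+4t$ is a non-zero square modulo $11$. So $\left(\begin{smallmatrix}2t&l\\l&-2\end{smallmatrix}\right)\cong M^0$ over $\IZ_{11}$, and Lemma \ref{embed} gives a wall $w^\perp$ of type $l$ with $\bar w\neq0$ in $V$. As $t\geq2$, the two coefficients $c_l$ in Proposition \ref{modp}(ii) can be prescribed freely modulo $11$. This gives two independent equivariant functions with values in $V$. Since $\dim V=1$, there are at least two orbits of chambers.

\emph{Case (5): $N=H_5$.} Take a basis of roots $B_1,B_2$ with $(B_1,B_2)=3$. Put $x_i=(H,B_i)$ and $h=B_1+B_2$, so that $h^2=2$ and $H^2=\frac25(x_1^2+3x_1x_2+x_2^2)$. If $t=1$, then $h+\delta$ is isotropic, and the closure of the region $x_1,x_2\geq1$, $x_1+x_2\geq3$ is a compact quadrilateral whose fourth side lies on $e^\perp$.

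Let $t\geq2$, and consider the triangle $x_1,x_2\geq s$, with third side on $e^\perp$. Up to sign, a root of $T$ is $B-j\delta$ with $j\geq0$ and $B^2=2tj^2-2$, and its wall is $(H,B)=2sj$. Since $B^2\geq-2$, the coordinates of $B$ do not have opposite signs. So for $j=0$ the wall misses the region $x_1,x_2\geq s$. For $j\geq1$ we have in this region
\[|(H,B)|\geq s|(h,B)|\geq s\sqrt{2B^2}\geq2sj,\]
where the first inequality is strict away from the vertex $(s,s)$. Thus a chamber inside the triangle has no side orthogonal to a root of $T$, unlike a chamber adjacent to $B_1^\perp$.

By \eqref{listtwo}, two cases are left which are not of the form $U(g)\oplus N$. In both, admissibility forces $s\equiv\pm1\pmod5$.

\emph{Case (6): $M=U(5)\oplus H_5$, $g=1$, $t\geq4$.} Apply Proposition \ref{types}(d).

\emph{Case (7): $M=U\oplus H_5$, $g=5$.} For $s\geq4$ apply Proposition \ref{types}(a). For $s=1$ take $v\in H_5$. Then $T=U\oplus\lat{-2}$ and $\bar M=T^\vee$, and every vector of $T^\vee$ of square $-\frac12$, $-2$ or $-\frac52$ defines a wall. These include the walls of Case (1) for $t=1$, so there is a compact polygon.
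\end{proof}

\section{Triples with a single deformation class}\label{sec:one}

\subsection{Invariant lattices of rank one}
Here $d=0$, so $p\in\{3,23\}$ and there are no walls. For $p=23$, Propositions \ref{bc} and \ref{orbits} give $\cN\geq3$. For $p=3$, the lattice $M$ is $\IZ[\xi]$ with twice the norm form, and $\cN$ counts the primitive ideals of norm $t$ up to conjugation. If $t$ has $r$ prime divisors other than $3$, this number is $\max\{1,2^{r-1}\}$ whenever it is non-zero. This gives Theorem \ref{main}(i).

\subsection{Invariant lattices of rank three}
To show that $\Gamma_v$ is transitive on chambers, it suffices to show that adjacent chambers are equivalent. This is clear when they are separated by a mirror.

\emph{The triple $(3,10,3)$ for $n=4,7$.} Here $M=U(3)^{\oplus2}$ has no roots. Divide the form by $3$. Then $v$ is a primitive vector of square $2s\in\{2,4\}$ in $U^{\oplus2}$, and is unique up to isometry. If $w$ defines a wall, then $0\leq w^2<(w,v)^2/2s\leq1$. So $W=\IZ v+\IZ w$ is $U$ or $U(2)$. The involution which is $1$ on $W$ and $-1$ on $W^\perp$ therefore lies in $O(M)_v$. Every wall is a mirror, and $\cN=1$.

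\smallskip
From now on $n=2$, and $M$ is one of
\[U\oplus U(3),\qquad U(5)\oplus H_5,\qquad U\oplus U(11),\qquad U\oplus U(7)\oplus K_7.\]
The complement $T$ of $v\in\cV$ lies respectively in the genus of
\[U(3)\oplus\lat{-2},\qquad U(5)\oplus\lat{-10},\qquad U(11)\oplus\lat{-2},\qquad U(7)\oplus K_7\oplus\lat{-2}.\]
Each genus has one class by (L2), applied in the second case to $U\oplus\lat{-2}$. As $M$ is the unique even overlattice of index two of $\IZ v\oplus T$, the set $\cV$ is one orbit and $\Gamma_v=O(T)$.

\begin{rem}
In particular $(5,5,3)$ is admissible for $n=2$, although it is excluded in \S3.4 of the first version of \cite{CC}.
\end{rem}

The walls are orthogonal to the vectors of $\bar M$ of square $-\frac12$, $-2$ and $-\frac52$. The first two kinds are orthogonal to roots of $T$, so they are mirrors. We call a vector $\lambda=\bar w$ of square $-\frac52$, and its wall, \emph{flopping}; in this case $\IZ v+\IZ w\cong H_5$. If $\lambda^\perp$ is crossed by another wall $D^\perp$, the Gram determinant of $\lambda,D$ is given by
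\begin{equation}\label{dets}
\begin{array}{c|c|c|c}
D^2&-1/2&-2&-5/2\\\hline
|(\lambda,D)|&1/2&0,\ 1,\ 2&1/2,\ 3/2\\\hline
\det&1&5,\ 4,\ 1&6,\ 4
\end{array}
\end{equation}

\emph{The triple $(3,10,2)$.} Since $5$ is not a square modulo $3$, the lattice $H_5$ does not embed in $M$. So there are no flopping walls.

\emph{The triple $(5,5,3)$.} For $\lambda$ flopping, $2\lambda\in T$ has square $-10$, and $(T,T)\subset5\IZ$. So every wall is a mirror.

\emph{The triple $(11,2,2)$.} The unimodular part of $T_{11}$ has rank one, so by \eqref{dets} no wall crosses a flopping wall $w^\perp$. The complement of $\IZ v+\IZ w$ in $M$ lies in $11M^\vee$ and has determinant $-5\cdot11^2$, so it is $H_5(11)$. It contains a vector $h$ of square $22$. Then $-r_h\in\Gamma_v$ exchanges the two chambers adjacent to $w^\perp$ in either component of $\cP$.

\subsection{The triple $(7,3,3)$}
The next result completes the proof of Theorem \ref{main}.

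\begin{prop}
We have $\cN(2;7,3,3)=1$.
\end{prop}

\begin{proof}
A \emph{long root} is a vector of $T\cap7M^\vee$ of square $-14$; it defines a mirror. The walls and these mirrors cut one component of $\cP$ into \emph{cells}. We show that all cells are equivalent under $\Gamma_v$.

\emph{Step 1: Weyl vectors.} On $\Gamma_0(7)$ consider
\begin{gather*}
\theta=\sum_{i,j\in\IZ}q^{i^2+ij+2j^2}=1+2q+4q^2+\cdots,\qquad \beta=\eta(\tau)^3\eta(7\tau)^3,\\
J=\frac{\eta(\tau)^4}{\eta(7\tau)^4}=q^{-1}-4+2q+\cdots.
\end{gather*}
The substitution $\tau\mapsto-1/7\tau$ multiplies $\theta$ by $-i\sqrt7\tau$ and $\beta$ by $(-i\sqrt7\tau)^3$, and it sends $J$ to $49/J$. The Jacobi form
\[\psi=\frac\theta{12}\left(\frac{7\theta}\beta\,\phi_{0,1}+\Bigl(17J+441+\frac{2401}J\Bigr)\phi_{-2,1}\right)\]
has weight $-1$, index $1$ and character $\bigl(\frac\cdot7\bigr)$. Its coefficients include
\[c_\psi(-1,0)=3,\qquad c_\psi(-1,1)=2,\qquad c_\psi(0,1)=12.\]
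Up to a constant, $\psi|\mathsf S$ is $\theta\cdot\bigl((\theta/\beta)\phi_{0,1}-(J+9+17/J)\phi_{-2,1}\bigr)$, with $\theta,\beta,J$ evaluated at $\tau/7$. Both $\theta/\beta$ and $J+9+17/J$ equal $q^{-1}+5+19q+O(q^2)$. So the only term $q^iy^l$ of $\psi|\mathsf S$ with $|l|\leq1$ and $4i<l^2$ is $q^{-1/7}$.

Lemma \ref{lift} with $\nu=1$ now gives an equivariant vector $\rho(\Pi)$ for each cell $\Pi$. When we leave a cell through a facet with inward normal $D$, it changes by $\mu D$, where
\[\mu=18,\ 3,\ 2\qquad\text{for primitive }D\in\bar M\text{ with }D^2=-\tfrac12,\ -2,\ -\tfrac52.\]
Here $18=12+2\cdot3$ includes the contribution of the root $2D$. For all long roots $D$, the multiplicity $\mu$ has one and the same value. If the facet lies on a mirror, equivariance gives
\begin{equation}\label{weyl}
(\rho(\Pi),D)=\tfrac12\mu\,|D^2|.
\end{equation}

\emph{Step 2: \eqref{weyl} also holds for flopping facets.} Let $\lambda$ be flopping. The unimodular part of $T_7$ is $\lat{-2}^{\oplus2}$, so only the determinants $1$ and $4$ of \eqref{dets} can occur. Binary sublattices of $\bar M$ have integral determinant, because even ternary lattices have even determinant. A negative definite one of determinant $1$ contains a non-zero vector of square at least $-2/\sqrt3$, hence of square $-\frac12$, and such a vector splits off $\bar M$. Finally, a long root $r$ whose mirror crosses $\lambda^\perp$ has $(\lambda,r)\in7\IZ$ and $(\lambda,r)^2<35$. So, at a general point of a crossing, the other hyperplanes meeting $\lambda^\perp$ are given by one of the following:
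\begin{itemize}
\item a single long root, orthogonal to $\lambda$;
\item $\lambda'$ and $\lambda+\lambda'$, where $\lambda'$ is flopping and $(\lambda,\lambda')=\frac32$;
\item $\varepsilon$, $b$ and $b+\varepsilon$, where $\varepsilon^2=-\frac12$, $b^2=-2$, $(b,\varepsilon)=0$ and $\lambda=b-\varepsilon$.
\end{itemize}
If we pass the crossing while staying next to $\lambda^\perp$, then $(\rho,\lambda)$ changes, up to sign, by
\[0,\qquad 2\cdot\tfrac32+3\cdot(-1)=0,\qquad 18\cdot\tfrac12+3\cdot(-2)+2\cdot(-\tfrac32)=0\]
respectively. So it suffices to check \eqref{weyl} for one facet on $\lambda^\perp$.

All flopping vectors are equivalent. Indeed, the complement of $H_5$ in $M$ has a fixed genus, with one class by (L2), and its two gluings to $H_5$ differ by a sign. A crossing of the third kind occurs for the wall $(b-\varepsilon)^\perp$ of Step 3, hence on every flopping wall. At such a crossing let $\Pi$ have inward normals $\varepsilon,\lambda$. Its neighbour across $\lambda^\perp$ has inward normal $b$. Then $(\rho(\Pi),\varepsilon)=\frac92$ and $(\rho(\Pi)+2\lambda,b)=3$, so $(\rho(\Pi),\lambda)=\frac52$, as required.

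\emph{Step 3: the Hilbert--Chow cells.} Call a cell \emph{Hilbert--Chow} if it has a facet on $\varepsilon^\perp$ for some $\varepsilon\in\bar M$ of square $-\frac12$. Such a vector gives splittings $M=U\oplus N$ and $\bar M=N\oplus\IZ\varepsilon$, and $N\cong U(7)\oplus K_7$ by (L1). The hyperplanes crossing $\varepsilon^\perp$ come from the long roots of $N$, and from $B$ and $B\pm\varepsilon$ for the roots $B\in N$. So the facets on $\varepsilon^\perp$ are the Weyl chambers of the group generated by the reflections in the roots and long roots of $N$. Hence all Hilbert--Chow cells are equivalent.

Write $N=\IZ F+\IZ F'+\IZ b+\IZ\frac{b+r}2$, where $F,F'$ is the standard basis of $U(7)$, and $b,r\in K_7$ are orthogonal with $b^2=-2$ and $r^2=-14$. Run Vinberg's algorithm \cite{Vi} from the cusp $F$. It first gives $b$, $F-b$, $r$, $F-r$, and then $F'-F$, for which $(\cdot,F)^2/|(\cdot,\cdot)|$ has the least possible positive value. So there is a cell $\Pi_0$ whose inward normals include
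\[\varepsilon,\qquad b-\varepsilon,\qquad F-b-\varepsilon,\qquad r,\qquad F-r,\qquad F'-F.\]
By \eqref{weyl}, $\rho(\Pi_0)=H-9\varepsilon$ with $(H,b)=(H,F-b)=7$. The products of $H$ with $r$, $F-r$ and $F'-F$ are equal, hence also $7$. Therefore
\[H=3F+2F'-\tfrac12(7b+r)\in7N^\vee,\qquad H^2=56.\]

\emph{Step 4: the neighbours of $\Pi_0$.} Let $B-j\varepsilon$ be the inward normal of a flopping facet of $\Pi_0$. Then $j$ is odd, $B^2=\frac12(j^2-5)$, and \eqref{weyl} gives $(H,B)=\frac12(9j+5)$. Since $7\mid(H,B)$, we have $j\equiv1\pmod{14}$. The inequality $(H,B)^2\geq56B^2$ then forces $j=1$.

The vectors $B-\frac18H$ and $F-\frac14H$ lie in the negative definite space $H^\perp$, and have squares $-\frac{23}8$ and $-\frac72$. Thus $\bigl((B,F)-\frac74\bigr)^2\leq\frac{161}{16}$. As $7\mid(B,F)$, we get $(B,F)=0$, and so $B\in\{b,F-b\}$. These two vectors are exchanged by the isometry of $N$ which fixes $F$ and $H$ and sends $b,r$ to $F-b,F-r$. This isometry preserves $\Pi_0$, so we may assume $B=b$.

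Let $\Pi_1$ be the neighbour across this facet. Then $\rho(\Pi_1)=H+2b-11\varepsilon$. The vector $\varepsilon'=F+F'-b-5\varepsilon$ has square $-\frac12$, and $(\rho(\Pi_1),\varepsilon')=\frac92$. Hence
\[\rho(r_{\varepsilon'}\Pi_1)-\rho(\Pi_1)=18\varepsilon'.\]
The left side is the sum of the terms $\mu D$ over the hyperplanes separating the two cells, with each $D$ positive on $\Pi_1$. All multiplicities are positive; for long roots this follows from $(H,r)=7$. So $\varepsilon'$ is positive on $\Pi_1$, and $\varepsilon'^\perp$ alone accounts for the whole sum. It is therefore the only separating hyperplane, and $\Pi_1$ is a Hilbert--Chow cell.

The other facets of $\Pi_0$ lie on mirrors. Thus every neighbour of $\Pi_0$ is equivalent to $\Pi_0$, and so is every cell.
\end{proof}

\end{document}
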